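\documentclass[a4paper, UKenglish]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fail}{\mathrm{fail}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Integral points on octahedral and dihedral Fermat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the family of affine quadric surfaces $ax^2+by^2+cz^2=n$, failures of the integral Hasse principle are rare. We ask whether the same is true for primitive solutions of spherical generalised Fermat equations with $abc$ squarefree, and find that both extremes occur. Almost every locally soluble equation $ax^2+by^3+cz^4=0$ has no primitive solution, when $b$ and $c$ range up to a small power of the bound for $a$. Almost every locally soluble equation $ax^2+by^2+cz^{2^k}=0$ does have one, and for $k\geq2$ the number of exceptions of height at most $B$ is $B^3(\log B)^{-7/4+o(1)}$.
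\end{abstract}

\section{Introduction}
A scheme $X$ over $\Z$ is \emph{locally soluble} if it has a real point and a $\Z_p$-point for every prime $p$. It \emph{fails the integral Hasse principle} if it is locally soluble and $X(\Z)=\emptyset$. Once such failures are known to occur in a family, one would like to know whether they are the exception or the rule.

For the indefinite affine quadrics $ax^2+by^2+cz^2=n$ with $n\neq0$ they are the exception. Colliot-Th\'el\`ene and Xu \cite{CTX} showed that every failure is due to a Brauer--Manin obstruction. Using this, Mitankin \cite{Mit} and then Santens \cite{San1} determined the number of failures with $|a|,|b|,|c|\leq B$ to be $B^{3/2}$ up to powers of $\log B$.

For $n=0$ the quadric becomes a cone, which is geometrically the quotient of the plane by $\pm1$. It is the first member of the series of surfaces
\begin{equation}\label{fermat}
ax^{e_1}+by^{e_2}+cz^{e_3}=0,\qquad e_i\geq2,\qquad \frac1{e_1}+\frac1{e_2}+\frac1{e_3}>1,
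\end{equation}
each of which is geometrically the quotient of the plane by a finite subgroup of $\mathrm{SL}_2$. We always remove the locus $x=y=z=0$, so that the integral points are the solutions with $\gcd(x,y,z)=1$. The possible signatures are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. They are called dihedral, tetrahedral, octahedral and icosahedral, and collectively spherical.

Beukers \cite{Beu} proved that an integral point on \eqref{fermat} with $xyz\neq0$ gives rise to infinitely many. Darmon and Granville \cite[\S8]{DG} found failures of the integral Hasse principle. More recently the question has been taken up in the language of stacky curves of genus less than $1$ by Bhargava and Poonen \cite{BP} and by Santens \cite{San2}, who showed that finite \'etale descent explains all failures. The frequency of local solubility is studied in \cite{AKK}. For global solubility, Duque-Rosero, Keyes, Kobin, Roy, Sankar and Wang \cite{DKKRSW} proved that at least $0.988\%$ of the locally soluble equations $x^2+by^2=cz^3$ have a primitive solution.

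These surfaces are geometrically rational, and the case of quadrics might suggest that failures are again rare. Our main result shows that in the octahedral case they are the rule. Throughout the paper we assume that \emph{$abc$ is squarefree}. Consider
\[
Y_{a,b,c}:\ ax^2+by^3+cz^4=0 .
\]
Let $M_\loc(B;b,c)$ be the number of $a$ with $|a|\leq B$ for which $Y_{a,b,c}$ is locally soluble, and let $M(B;b,c)$ be the number for which $Y_{a,b,c}(\Z)\neq\emptyset$.

\begin{theorem}\label{octa}
Let $2\leq C\leq B^{1/3000}$. If $bc$ is squarefree, $|b|,|c|\leq C$ and neither $b$ nor $c$ divides $6$, then
\begin{equation}\label{octa1}
M_\loc(B;b,c)\asymp\frac{\phi(|bc|)}{|bc|}\,\frac{B}{2^{\omega(b)}},
\qquad
M(B;b,c)\ll\frac{|bc|}{\phi(|bc|)}\,\frac{B}{(\log B)^{1/2}}.
\end{equation}
Moreover
\begin{equation}\label{octa2}
\frac{\sum_{|b|,|c|\leq C}M(B;b,c)}{\sum_{|b|,|c|\leq C}M_\loc(B;b,c)}
\ll\frac1{(\log B)^{1/24}}+\frac{(\log C)^{1/2}}{C}.
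\end{equation}
The implied constants are absolute.
\end{theorem}

Thus $100\%$ of the locally soluble surfaces fail the integral Hasse principle as $C\to\infty$. For a concrete example, $ax^2+5y^3+7z^4=0$ is locally soluble for a positive proportion of the squarefree $a$ prime to $35$, but it has a primitive solution only for a set of density zero. Some condition on $b$ and $c$ is needed in \eqref{octa1}, because $(0,-1,1)$ lies on every $Y_{a,1,1}$.

The dihedral surfaces behave in the opposite way. Fix $n\geq3$ and consider
\[
X_{a,b,c}:\ ax^2+by^2+cz^n=0 .
\]
Let $N_\loc(B)$ be the number of locally soluble $X_{a,b,c}$ with $|a|,|b|,|c|\leq B$, and let $N_\fail(B)$ be the number of these without an integral point. Define $N'_\loc(B)$ and $N'_\fail(B)$ in the same way with $a=1$.

\begin{theorem}\label{dihedral}
If $n=2^k$ with $k\geq2$, then
\[
N_\loc(B)=B^3(\log B)^{-\frac32+o(1)},\qquad N_\fail(B)=B^3(\log B)^{-\frac74+o(1)}.
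\]
If $n=3^k$ with $k\geq1$, then
\[
N'_\fail(B)\leq N'_\loc(B)\,(\log B)^{-\frac12(1-2^{-1/k})+o(1)}.
\]
\end{theorem}

In particular, for squarefree $bc$ the proportion that is bounded from below in \cite{DKKRSW} equals $100\%$.

Both theorems are unconditional, but they do not settle every spherical signature. We do not consider $(2,3,3)$. We cannot take $C=B$ in Theorem \ref{octa}, because our count of quartic fields is not uniform enough. The same argument for $(2,3,5)$ would need a sharp upper bound for the number of icosahedral fields. The restriction on $n$ in Theorem \ref{dihedral} comes from the need to bound the $n$-torsion of class groups on average.

\subsubsection*{Structure}
In Section 2 we describe the obstructions. An integral point on $Y_{a,b,c}$ produces a quartic field whose splitting type is forced at every prime dividing $a$, while integral points on $X_{a,b,c}$ are governed by signed sums in a class group. Section 3 proves Theorem \ref{octa} by sieving quartic fields. Section 4 proves Theorem \ref{dihedral}, first the lower bounds and then the upper bounds.

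\section{The descent obstructions}
The following observation will be used repeatedly.

\begin{lemma}\label{coprime}
If $(x,y,z)$ is a $\Z_p$-point of \eqref{fermat}, then $p$ divides at most one of $ax$, $by$, $cz$.
\end{lemma}
\begin{proof}
Otherwise $p$ divides all three. It divides at most one coefficient, so it divides two of the variables. Then $p^2$ divides all three terms of the equation. As $abc$ is squarefree, $p$ also divides the third variable, which is excluded.
\end{proof}

\subsection{The octahedral surfaces}
Local solubility only imposes conditions at the primes dividing $b$.

\begin{lemma}\label{localY}
If $Y_{a,b,c}$ is locally soluble, then $-ac$ is a square modulo every $p\mid b$. If $-ac$ is a square in $\Z_p$ for every $p\mid b$, then $Y_{a,b,c}$ is locally soluble.
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{coprime}. For the second, use the point $(0,-bc^3,bc^2)$ over $\R$ and for $p\nmid bc$, the point $(ab^2,-ab,0)$ for $p\mid c$, and the point $(\sqrt{-c/a},0,1)$ for $p\mid b$.
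\end{proof}

We now make the descent of Darmon and Granville \cite{DG} explicit for a cover of degree $4$. Splitting types of primes are written in the usual way, with residue degrees as bases and ramification indices as exponents. The restriction in part (iii) below is of the same nature as the restrictions on the trace forms of trinomials computed by Serre \cite{Ser}.

\begin{lemma}\label{quartic}
Suppose that neither $b$ nor $c$ divides $6$ and that $Y_{a,b,c}(\Z)\neq\emptyset$. Then there is an $S_4$-quartic field $K$ with the following properties at each prime $p\geq5$.
\begin{enumerate}[label=(\roman*)]
\item If $p\nmid abc$, then $p$ is unramified.
\item If $p\mid b$, then $p$ has type $(1^31)$. If $p\mid c$, then $p$ has type $(1^4)$.
\item If $p\mid a$, then $p$ has type $(1^211)$ when $(\frac{-2}p)=1$, and type $(1^22)$ when $(\frac{-2}p)=-1$.
\end{enumerate}
In particular $|\mathrm{disc}(K)|\ll|ab^2c^3|$.
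\end{lemma}
\begin{proof}
Let $(x,y,z)$ be an integral point. We have $x\neq0$ by Lemma \ref{coprime} applied to a prime factor of $b$. Put
\[
u=b^2cz,\qquad v=-b^3cy,\qquad F(T)=T^4+4uT+3v.
\]
The discriminant of $F$ is
\begin{equation}\label{disc}
2^83^3(v^3-u^4)=2^83^3ab^8c^3x^2\neq0 .
\end{equation}
Hence $K=\Q[T]/(F)$ is an \'etale algebra, unramified at the primes $p\geq5$ that do not divide $abcx$. We treat the other primes $p\geq5$ by cases, using Lemma \ref{coprime} in each.
\begin{itemize}
\item If $p\mid c$, then $p\nmid by$, so $F$ is Eisenstein at $p$.
\item If $p\mid b$, then $p\nmid cz$, so $v_p(u)=2$ and $v_p(v)\geq3$. By the Newton polygon, $F$ has exactly three roots of valuation $\frac23$. The type is therefore $(1^31)$.
\item If $p\mid ax$, then $u$ and $v$ are units and $v^3\equiv u^4\pmod p$. With $\xi=v/u$ we get $u\equiv\xi^3$ and $v\equiv\xi^4$, so that
\[
F(T)\equiv(T+\xi)^2(T^2-2\xi T+3\xi^2)\pmod p .
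\]
The second factor has discriminant $-8\xi^2$ and takes the value $6\xi^2$ at $-\xi$. Hensel's lemma gives a corresponding factorisation $F=F_1F_2$ over $\Z_p$, where $F_2$ defines the algebra $\Q_p[T]/(T^2+2)$. By \eqref{disc} the discriminant of $F_1$ has valuation $v_p(ax^2)$. So $F_1$ defines a ramified quadratic extension if $p\mid a$ and an unramified algebra if $p\nmid a$.
\end{itemize}
This proves (i)--(iii). Both $b$ and $c$ have a prime factor $p\geq5$, so the Galois group of $F$ contains a $3$-cycle and a $4$-cycle and must be $S_4$. The bound for the discriminant holds because the primes $p\geq5$ are tame and the exponents of $2$ and $3$ are bounded.
\end{proof}

\subsection{The dihedral surfaces}\label{forms}
After changing all signs we may assume that $a>0$. Put $m=ab$ and suppose that $m\neq-1$. Let $G$ be the group of proper equivalence classes of primitive binary quadratic forms of discriminant $-4m$, taken positive definite if $m>0$. This is the narrow class group of $\Z[\sqrt{-m}]$. We write it additively and put
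\[
f=[a,0,b]\in G[2],\qquad\Gamma=G/nG .
\]
The letter $\p$ will denote a prime ideal of $\Z[\sqrt{-m}]$ whose norm is a prime not dividing $2m$. Its conjugate has class $-[\p]$.

We use the classical theory of composition and genera, see \cite[Chapter 14]{Cas}. The genera are the cosets of $2G$, and there are $\asymp2^{\omega(m)}$ of them. They are separated by one character for each odd prime dividing $m$ together with at most two characters at $2$. If two classes properly represent coprime integers, then their sum properly represents the product.

Write $c=c_0p_1\cdots p_t$ with odd primes $p_i$. When $p_i$ splits, let $\p_i$ be either of the primes above it. Let $\mathcal R(c_0)\subseteq G$ be the set of classes that properly represent a number $-c_0z_0^n$ with $z_0=\pm2^e$ and $e\geq0$. This set meets at most four cosets of $2G+nG$. Indeed, for odd $n$ there is only one coset, and for even $n$ the characters at the odd primes are determined by $c_0$.

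The next lemma is a variant of the criteria in \cite[Proposition 8.1]{DG} and \cite{DKKRSW}.

\begin{lemma}\label{criterion}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $X_{a,b,c}$ is locally soluble, then the $p_i$ split and $g+\sum[\p_i]\in f+2G+nG$ for some $g\in\mathcal R(c_0)$.
\item If the $p_i$ split and $g+\sum\pm[\p_i]\in f+nG$ for some $g\in\mathcal R(c_0)$ and some choice of signs, then $X_{a,b,c}(\Z)\neq\emptyset$.
\item Let $c_0=-1$ and let the $p_i$ split. Then $X_{a,b,c}$ is locally soluble if $n$ is even and $\sum[\p_i]\in f+2G$, or if $n$ is odd and $a=1$.
\item Let $c_0=-1$, $m>0$ and $m\equiv1\pmod4$. If $X_{a,b,c}(\Z)\neq\emptyset$, then $\sum\pm[\p_i]\in f+nG$ for some choice of signs.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The surface is smooth over $\Q_2$, so it has a $\Z_2$-point with $z\neq0$. Let $e$ be the valuation of this $z$. Choose the sign of $z_0=\pm2^e$ so that $f$ represents $N=-cz_0^n$ over $\R$.

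We claim that for every $p$ the form $f$ primitively represents $Nu_p^n$ over $\Z_p$ for some unit $u_p$. By Lemma \ref{coprime} the pair $(x,y)$ is primitive at every $\Z_p$-point. This proves the claim for $p=2$, and for odd $p$ if there is a point with $p\nmid z$. If $p$ is odd and there is a point with $p\mid z$, then $p\nmid abxy$. In that case $f$ is a hyperbolic plane over $\Z_p$ and primitively represents everything.

So $f$ is equivalent over $\Z_p$ to a form $[Nu_p^n,\beta_p,\gamma_p]$. Choose an integer $\beta$ very close to $\beta_p$ for all $p\mid2N$. Then
\[
h=[N,\ \beta,\ (\beta^2+4m)/4N]
\]
is an integral primitive form of discriminant $-4m$. In particular the $p_i$ split. The form $h$ is the composite of forms with first coefficients $-c_0z_0^n,p_1,\dots,p_t$, so its class is $g+\sum\pm[\p_i]$ with $g\in\mathcal R(c_0)$.

If $n$ is odd there is nothing more to prove. If $n$ is even then $u_p^n$ is a square, so $h$ and $f$ are equivalent over $\Z_p$ for $p\mid2N$. They are also equivalent at the other primes, since they have the same discriminant and both represent the unit $N$. Hence $h\in f+2G$.

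(ii) Every class contains infinitely many primes of degree one. So $f=g+\sum\pm[\p_i]+n[\p]$ for some $\p$ of norm $q\nmid2abc$. Then $f$ properly represents $-c(z_0q)^n$.

(iii) In the first case a form in the genus of $f$ represents $-c$, so there are local points with $z=1$. In the second case use $(c^{(n+1)/2},0,-c)$ over $\R$ and for $p\nmid c$, and $(\sqrt{-b},1,0)$ for $p\mid c$.

(iv) At an integral point we have $\gcd(x,y)=\gcd(z,m)=1$ by Lemma \ref{coprime}. Moreover $z$ is odd, because $ax^2+by^2\equiv2\pmod4$ when $x$ and $y$ are odd. The class $f$ therefore contains an ideal of norm $p_1\cdots p_t|z|^n$, prime to $2m$, which is not divisible by any rational prime. Such an ideal is a product of powers of split primes, with at most one prime above each rational prime. Now reduce the exponents modulo $n$.
\end{proof}

The classes $[\p_i]$ will turn out to behave like independent random elements of $\Gamma$. We therefore need the following lemma, whose first part is the second moment argument of Erd\H os and R\'enyi \cite{ER}.

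\begin{lemma}\label{prob}
Let $t\geq1$, let $h\in\Gamma$ and let $g_1,\dots,g_t$ be independent uniformly distributed elements of $\Gamma$. Let $P$ be the probability that $\sum g_i\in h+2\Gamma$ while $\sum\pm g_i\neq h$ for every choice of signs. Then
\[
P\leq\frac{\min(1,\ 2^{1-t}|2\Gamma|)}{[\Gamma:2\Gamma]} .
\]
If $2h=0$ and $\Gamma$ has a character of order $4$, then $P\geq2^{-t}/[\Gamma:2\Gamma]$.
\end{lemma}
\begin{proof}
The elements $g_1,\dots,g_{t-1}$ and $s=\sum g_i-h$ are independent and uniform. We condition on $s\in2\Gamma$, which has probability $1/[\Gamma:2\Gamma]$. For $J\subseteq\{1,\dots,t-1\}$, the event $\sum_{i\in J}2g_i=s$ says that a certain signed sum equals $h$. These $2^{t-1}$ events are pairwise independent and each has probability $1/|2\Gamma|$. By Chebyshev's inequality, the probability that none occurs is at most $2^{1-t}|2\Gamma|$.

Now let $2h=0$ and let $\psi$ have order $4$. With conditional probability $2^{-t}$ we have $\psi(g_i)=\pm1$ for all $i<t$ and $\psi(s)=-1$. Since $\psi(h)=\pm1$, we then also have $\psi(g_t)=\pm1$. Thus $\psi$ takes the value $-\psi(h)$ on every signed sum.
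\end{proof}

\section{The proof of Theorem \ref{octa}}
From now on $L=\log B$. We will show that there are too few fields as in Lemma \ref{quartic} to account for the locally soluble surfaces. This way of proving insolubility is modelled on Bhargava's work on hyperelliptic curves \cite{Bha2}.

Quartic fields were counted by Bhargava \cite{Bha1}, and with a power saving by Belabas, Bhargava and Pomerance \cite{BBP}. We use the version with local conditions due to Yang and to Cho and Kim \cite[Theorem 7.1]{CK}, summed over the three signatures.

\begin{lemma}\label{count}
Let $e$ be squarefree and fix a splitting type at each $p\mid e$. The number of $S_4$-quartic fields $K$ with these splitting types and $|\mathrm{disc}(K)|<D$ is
\[
\kappa D\prod_{p\mid e}\frac{\mu_p}{1+p^{-1}+2p^{-2}+p^{-3}}+O_\epsilon\big(e^2D^{\frac{143}{144}+\epsilon}\big).
\]
Here $\kappa>0$ is an absolute constant. The factor $\mu_p$ equals $\frac1{2p}$ for each of the types $(1^211)$ and $(1^22)$, it equals $p^{-2}$ for $(1^31)$, and it equals $p^{-3}$ for $(1^4)$.
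\end{lemma}

\subsection{The locally soluble surfaces}
By Lemma \ref{localY}, local solubility confines $a$ to a set of residue classes modulo $|bc|$ of density $\ll2^{-\omega(b)}\phi(|bc|)/|bc|$. It is guaranteed on a set of invertible classes modulo $8|bc|$ whose density has the same order. Each invertible class contains $\asymp B/|bc|$ squarefree numbers up to $B$, since $|bc|\leq B^{1/1500}$. This proves the first estimate in \eqref{octa1}, for all $b,c$ with $bc$ squarefree. Standard mean value estimates for multiplicative functions then give
\begin{equation}\label{sumloc}
\sum_{|b|,|c|\leq C}M_\loc(B;b,c)\gg BC^2(\log C)^{-\frac12}.
\end{equation}

\subsection{The soluble surfaces}
Suppose that neither $b$ nor $c$ divides $6$. Let $D$ be a sufficiently large absolute constant times $B|b^2c^3|$. Let $\mathcal K$ be the set of $S_4$-quartic fields with $|\mathrm{disc}(K)|<D$ that satisfy part (ii) of Lemma \ref{quartic}.

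Call a prime $p\nmid6bc$ \emph{forbidden} for $K$ if it has type $(1^22)$ and $(\frac{-2}p)=1$, or type $(1^211)$ and $(\frac{-2}p)=-1$. By Lemma \ref{quartic}, every $a$ counted by $M(B;b,c)$ gives a field in $\mathcal K$ with no forbidden prime. The ramified primes of this field determine $a$ up to $8$ possibilities. It therefore suffices to bound the number of fields in $\mathcal K$ with no forbidden prime up to $Z=B^{1/3000}$.

Let $d$ be squarefree and prime to $6bc$. By Lemma \ref{count}, the number of $K\in\mathcal K$ for which all primes dividing $d$ are forbidden is
\[
\rho(d)W+O_\epsilon\big(d^2Z^9B^{\frac{143}{144}+\epsilon}\big).
\]
Here $W\ll D/|b^2c^3|\ll B$ does not depend on $d$, and $\rho$ is multiplicative with $\rho(p)=\frac1{2p}+O(p^{-2})$ and $\rho(p)\leq\frac1{2p}$. Selberg's upper bound sieve \cite[Chapter 6]{IK} yields
\[
M(B;b,c)\ll B\prod_{\substack{p\leq Z\\p\nmid6bc}}(1-\rho(p))
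+Z^9B^{\frac{143}{144}+\epsilon}\sum_{d\leq Z^2}3^{\omega(d)}d^2 .
\]
The first term is $\ll BL^{-1/2}|bc|/\phi(|bc|)$. The second is $\ll Z^{16}B^{143/144+\epsilon}$, which saves a power of $B$ because $\frac{16}{3000}<\frac1{144}$. This completes the proof of \eqref{octa1}.

Since $M\leq M_\loc$, we may bound $M$ by the geometric mean of the two estimates in \eqref{octa1}. This gives $M(B;b,c)\ll2^{-\omega(b)/2}BL^{-1/4}$. The pairs in which $b$ or $c$ divides $6$ account for $O(BC)$ surfaces. Hence
\[
\sum_{|b|,|c|\leq C}M(B;b,c)\ll BC^2(\log C)^{\frac1{\sqrt2}-1}L^{-\frac14}+BC .
\]
Divide by \eqref{sumloc} and use $\log C\leq L$ and $\frac1{\sqrt2}-\frac34<-\frac1{24}$. This proves \eqref{octa2}. \qed

\begin{remark}
Theorem \ref{octa} also holds for $ax^2+by^q+cz^r=0$ whenever $q$ and $r$ are coprime, $3\mid q$ and $4\mid r$. An integral point on this surface maps to one on $Y_{a,b,c}$. Lemma \ref{localY} remains true because $a'x^i+b'y^j=0$ has a solution in units whenever $a',b'$ are units and $i,j$ are coprime.
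\end{remark}

\section{The proof of Theorem \ref{dihedral}}
Let $n=\ell^k$ with $\ell\in\{2,3\}$ be as in the theorem, and keep the notation of Section \ref{forms}. Fix a small $\epsilon>0$ and let $B$ be large. Implied constants may depend on $n$ and $\epsilon$. Put
\[
w=\exp(L^\epsilon),\qquad t_0=(\log L)^2 .
\]
For a non-zero integer $j$, let $s(j)$ be the number of its distinct prime factors up to $w$. Let $t(j)$ be the number of its prime factors exceeding $w$, counted with multiplicity.

For fixed $0<\lambda\leq\frac12$ and $\nu\geq1$ we have
\begin{align}
\sum_{j\leq3B}\nu^{s(j)}\lambda^{t(j)}&\ll BL^{\lambda-1+\nu\epsilon},\label{meanupper}\\
\sideset{}{^*}\sum_{j\leq B/3}\lambda^{t(j)}&\gg BL^{\lambda-1-\epsilon},\label{meanlower}
\end{align}
where the star restricts to squarefree $j$ with $s(j)=0$ and $2\leq t(j)\leq t_0$. The first estimate is the standard upper bound for non-negative multiplicative functions \cite[\S III.3.5]{Ten}.

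For the second, take $j=j'p$, where $p>B^{1/3}$ is prime and $j'\leq B^{1/3}$ is a product of distinct primes in $(w,B^{1/10}]$. These $j$ contribute
\[
\gg\frac BL\sum_{j'}\frac{\lambda^{\omega(j')}}{j'}\gg\frac BL\prod_{w<p\leq B^{1/10}}\Big(1+\frac\lambda p\Big),
\]
since by Markov's inequality the condition $j'\leq B^{1/3}$ only costs a constant factor. The terms with $j'=1$ or $t(j)>t_0$ are negligible.

\subsection{Equidistribution}
We divide $(w,\infty)$ into consecutive intervals $I=(x,(1+L^{-1})x]$ and only use those with $x\leq B$. By the prime number theorem, $I$ contains $\pi(I)\gg xL^{-2}$ primes. A \emph{box} of dimension $t$ is the set of tuples of primes in a product of $t$ such intervals. We will always have $t\leq L$, so the product $p_1\cdots p_t$ varies by a factor less than $3$ within a box.

\begin{definition}
A squarefree integer $m\neq-1$ is \emph{good} if $|\Gamma|\leq L^{11k}$ and if, for every interval $I$ and every $g\in\Gamma$,
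\begin{equation}\label{good}
\Big|\,\#\{\p:N\p\in I,\ [\p]=g\text{ in }\Gamma\}-\frac{\pi(I)}{|\Gamma|}\Big|\leq\frac{\pi(I)}{L|\Gamma|}.
\end{equation}
\end{definition}

If $m$ is good and $E\subseteq\Gamma^t$, then for every box $\mathcal B$ of dimension $t\leq L$ we have
\begin{equation}\label{transfer}
\#\{(\p_i)_i:(N\p_i)_i\in\mathcal B,\ ([\p_i])_i\in E\}\asymp\frac{|E|}{|\Gamma|^t}\,|\mathcal B| .
\end{equation}

\begin{lemma}\label{mostgood}
For $H\in\{B,B^2\}$, all but $O(HL^{-10})$ squarefree $m$ with $|m|\leq H$ are good.
\end{lemma}
\begin{proof}
We have $\sum_{|m|\leq H}|G[\ell]|\ll HL$. For $\ell=2$ this is genus theory. For $\ell=3$ it follows from the theorem of Davenport and Heilbronn \cite{DH}, since $\Z[\sqrt{-m}]$ has index at most $2$ in the maximal order. As $|\Gamma|\leq|G[\ell]|^k$, the first condition fails for $O(HL^{-10})$ values of $m$.

For the second condition we use the following consequence of the zero density theorem of Kowalski and Michel \cite[Theorem 2]{KM}; for $d=1$ it is classical. Consider a set of $O(Q^2)$ cuspidal automorphic representations of $\mathrm{GL}_d$ over $\Q$, with $d\in\{1,2\}$, which have conductor at most $Q$, have a fixed component at infinity and satisfy the Ramanujan conjecture. There are constants $\eta,A>0$ such that for $T\geq2$ only $O(T^AQ^{1/2})$ of their $L$-functions have a zero in the rectangle
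\begin{equation}\label{rectangle}
\mathrm{Re}(s)\geq1-\eta,\qquad|\mathrm{Im}(s)|\leq T .
\end{equation}
We may assume $\eta<\frac12$, and we take $T=L^{11k+7}$. Suppose that one of the entire $L$-functions below has no zero in \eqref{rectangle}. The explicit formula \cite[Chapter 5]{IK} then bounds the sum of its coefficients over the primes up to $x$ by
\begin{equation}\label{primesum}
\ll x^{1-\eta}L^3+xL^2/T\ll xL^{-11k-5}\qquad(w\leq x\leq3B).
\end{equation}

Let $\psi$ be a character of $\Gamma$. If $\psi^2\neq1$, then $\psi$ induces a cuspidal representation of $\mathrm{GL}_2$ of conductor at most $4H$, with one of finitely many components at infinity. Its central character determines $m$. So apart from $O(T^AH^{1/2})$ values of $m$, the bound \eqref{primesum} holds for $\sum_{N\p\leq x}\psi(\p)$ for all such $\psi$.

If $\psi^2=1$, then $\sum_{N\p=p}\psi(\p)=\chi_1(p)+\chi_2(p)$ for two real Dirichlet characters of conductor dividing $8m$. If $\psi=1$ then exactly one of them is principal, and otherwise neither is. A non-principal character of conductor at most $Q_0=T^{2A}L^{20}$ satisfies \eqref{primesum} by the Siegel--Walfisz theorem. We discard those $m$ for which $8m$ is divisible by the conductor $q>Q_0$ of a real character with a zero in \eqref{rectangle}. Splitting $q$ into dyadic ranges shows that there are $\ll HT^AQ_0^{-1/2}=HL^{-10}$ of them.

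For the remaining $m$, orthogonality of characters bounds the left-hand side of \eqref{good} by $O(xL^{-11k-5})$, while the right-hand side is $\gg xL^{-11k-3}$.
\end{proof}

By the Cauchy--Schwarz inequality and $\sum_{m\leq B^2}\tau(m)^2\ll B^2L^3$, it follows that
\begin{equation}\label{badpairs}
\#\{(a,b):|a|,|b|\leq B,\ ab\text{ squarefree and not good}\}\ll B^2L^{-7/2}.
\end{equation}

For $\ell=2$ we also need the distribution of the $4$-rank $r(m)=\dim_{\F_2}(G[2]\cap2G)$ when $m=ab$ is weighted by $2^{-\omega(ab)}$. Without this weighting it was determined by Gerth \cite{Ger} and by Fouvry and Kl\"uners \cite{FK}. We use random R\'edei matrices as in \cite{Ger} and boxes of primes as in Smith \cite{Smi}.

Let $q_1,q_2,\dots$ be the odd primes dividing $m$. The R\'edei matrix $R(m)$ over $\F_2$ is defined by
\[
(-1)^{R_{ij}}=\Big(\frac{q_j}{q_i}\Big)\quad(i\neq j),\qquad(-1)^{R_{ii}}=\Big(\frac{m/q_i}{q_i}\Big).
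\]
Its $j$-th column lists the characters of the form $[q_j,0,m/q_j]$ at the odd primes. These forms generate a subgroup of bounded index in $G[2]$, so
\begin{equation}\label{redei}
2^{r(m)}\ll|\ker R(m)| .
\end{equation}
Suppose that $m>0$ and $m\equiv1\pmod4$. Then the characters at the odd primes determine the genus, and $[d,0,m/d]$ is principal only for $d=1$ and $d=m$. In this case $|\ker R(m)|>2$ implies $r(m)\geq1$.

\begin{lemma}\label{matrix}
Let $\sigma,e\in\F_2^t$. Let $R$ be a random $t\times t$ matrix over $\F_2$ whose entries $R_{ij}$ with $i<j$ are independent and uniform, and which satisfies
\[
R_{ji}=R_{ij}+\sigma_i\sigma_j\quad(i\neq j),\qquad R_{ii}=e_i+\sum_{j\neq i}R_{ij}.
\]
Then $\mathbb E|\ker R|^h\ll_h1$ for every integer $h\geq1$. If $e=0$, $\sum\sigma_i=0$ and $t\geq3$, then $|\ker R|>2$ with probability $\gg1$.
\end{lemma}
\begin{proof}
The number $|\ker R|^h$ counts the tuples $v_1,\dots,v_t\in\F_2^h$ with
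\begin{equation}\label{kernel}
e_iv_i+\sum_{j\neq i}R_{ij}(v_i+v_j)=0\qquad\text{for all }i.
\end{equation}
There are $O_h(2^{dt})$ tuples whose affine span has dimension $d$. For such a tuple choose a set $J$ of $d+1$ indices whose vectors have the same affine span. For $i\notin J$, the sums $\sum_{j\in J}R_{ij}(v_i+v_j)$ are independent and uniformly distributed on a space of dimension $d$. Conditioning on the other entries, we see that \eqref{kernel} has probability at most $2^{-d(t-d-1)}$. Summing over $d\leq h$ proves the first statement.

For the second statement, take $v\in\F_2^t$ non-constant with $\sum\sigma_iv_i=0$. Then $(Rv)_i$ is the sum of the $R_{ij}$ with $v_j\neq v_i$, and
\[
\sum_i(Rv)_i=\sum_{v_i=0,\,v_j=1}\sigma_i\sigma_j=0 .
\]
Changing one of the independent entries $R_{ij}$ with $v_i\neq v_j$ changes exactly the coordinates $i$ and $j$ of $Rv$. A complete bipartite graph is connected, so $Rv$ is uniformly distributed on the vectors with coordinate sum $0$. The expected number of non-constant vectors in $\ker R$ is therefore at least $(2^{t-1}-2)2^{1-t}\geq\frac12$. Both constant vectors lie in $\ker R$. The claim now follows from the Cauchy--Schwarz inequality and the case $h=2$.
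\end{proof}

\begin{lemma}\label{rank}
Let $n=2^k$. Let $m_0$ be a squarefree integer with no prime factor exceeding $w$, and let $\mathcal B$ be a box of dimension $t\leq2t_0$. For a tuple of distinct primes in $\mathcal B$ write $m=m_0p_1\cdots p_t$.
\begin{enumerate}[label=(\roman*)]
\item The sum of $n^{r(m)}$ over these tuples is $\ll n^{\omega(m_0)}|\mathcal B|$.
\item If $m_0=1$ and $t\geq3$, then $\gg|\mathcal B|$ of these tuples satisfy $m\equiv1\pmod4$ and $r(m)\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R'$ be the submatrix of $R(m)$ indexed by the $p_i$. By quadratic reciprocity it satisfies the relations of Lemma \ref{matrix}, with $(-1)^{\sigma_i}=(\frac{-1}{p_i})$ and $(-1)^{e_i}=(\frac{m_0}{p_i})$.

Fix $\sigma$, $e$ and the entries above the diagonal, and detect these entries by expanding $\prod_{i<j}\frac12(1\pm(\frac{p_j}{p_i}))$. Tuples with a repeated prime form a proportion $O(t^2L^2/w)$ of the box. Every non-constant term of the expansion contains some symbol $(\frac{p_j}{p_i})$. Once the other primes are fixed, it is a bilinear sum in $p_i$ and $p_j$. We apply the estimate \cite[Lemma 2]{FI}
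\[
\sum_{u\leq U}\sum_{v\leq V}\alpha_u\beta_v\Big(\frac uv\Big)\ll(U^{\frac56}V+UV^{\frac56})(\log UV)^{\frac76},
\]
valid for bounded coefficients supported on odd integers. It shows that the proportion of tuples with the prescribed data is $2^{-t(t-1)/2}$ times the proportion with the prescribed $\sigma$ and $e$, up to an error $O(w^{-1/7})$.

There are $w^{o(1)}$ choices of data and $n^t=w^{o(1)}$, so the conclusions of Lemma \ref{matrix} carry over to $R'$. Part (i) follows from \eqref{redei} and $\dim\ker R(m)\leq\dim\ker R'+\omega(m_0)$. For part (ii), note that $e=0$, and that $\sum\sigma_i=0$ holds for asymptotically half of the box by the prime number theorem modulo $4$.
\end{proof}

\subsection{The lower bounds}
Let $a>0$ and let $m=ab$ be good. Suppose that for each $2\leq t\leq t_0$ we are given a set $E_t\subseteq\Gamma^t$ of density at least $\delta^t/[\Gamma:2\Gamma]$, where $\delta\in\{1,\frac12\}$. We count the squarefree numbers $c=-p_1\cdots p_t$ with $|c|\leq B$ for which some ordered choice of primes $\p_i$ has classes in $E_t$.

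Use the boxes that contain a tuple with product at most $B/3$, and apply \eqref{transfer}. Tuples with a repeated norm are negligible, since the density of $E_t$ is at least $w^{-o(1)}$. Each $c$ comes from at most $2^tt!$ tuples of ideals. By \eqref{meanlower}, the number of $c$ is
\begin{equation}\label{lowerc}
\gg\frac1{[\Gamma:2\Gamma]}\sideset{}{^*}\sum_{j\leq B/3}\Big(\frac\delta2\Big)^{t(j)}\gg\frac{BL^{\frac\delta2-1-\epsilon}}{[\Gamma:2\Gamma]} .
\end{equation}

First let $E_t$ be the set of tuples with sum in $f+2\Gamma$, so that $\delta=1$. The corresponding surfaces are locally soluble by Lemma \ref{criterion}(iii), provided $n$ is even or $a=1$. For $n=3^k$ we have $\Gamma=2\Gamma$, and Lemma \ref{mostgood} gives
\begin{equation}\label{loc3}
N'_\loc(B)\gg B^2L^{-\frac12-\epsilon}.
\end{equation}

Now let $n=2^k$. Let $\mathcal P$ be the set of pairs $1\leq a,b\leq B$ for which $m=ab$ is good, $m\equiv1\pmod4$ and $r(m)\geq1$. Write $a$ and $b$ as products of $t_1$ and $t_2$ primes exceeding $w$, with $2\leq t_1,t_2\leq t_0$. We apply Lemma \ref{rank}(ii) to all boxes of dimension $t_1+t_2$ that contain a tuple with $a,b\leq B/3$, and divide by $t_1!t_2!$. With \eqref{meanlower} and \eqref{badpairs} this gives
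\begin{equation}\label{lowerab}
\sum_{(a,b)\in\mathcal P}2^{-\omega(ab)}\gg\Big(\sideset{}{^*}\sum_{j\leq B/3}2^{-t(j)}\Big)^2-O(B^2L^{-\frac72})\gg B^2L^{-1-2\epsilon}.
\end{equation}
Since $[\Gamma:2\Gamma]\asymp2^{\omega(ab)}$, summing \eqref{lowerc} over $\mathcal P$ shows that
\[
N_\loc(B)\gg B^3L^{-\frac32-3\epsilon}.
\]

For $(a,b)\in\mathcal P$ the group $\Gamma$ has a character of order $4$, because $4\mid n$. Let $E_t$ now be the event of Lemma \ref{prob} with $h=f$, so that we may take $\delta=\frac12$. By Lemma \ref{criterion}(iii) and (iv), the corresponding surfaces are locally soluble and have no integral point. Hence \eqref{lowerc} and \eqref{lowerab} give
\[
N_\fail(B)\gg B^3L^{-\frac74-3\epsilon}.
\]

\subsection{The upper bounds}
Again let $a>0$ and let $m=ab$ be good. Write $c=c_0p_1\cdots p_t$, where the $p_i$ are the prime factors of $c$ exceeding $w$. By the usual bound for smooth numbers, only $O(BL^{-10})$ integers $|c|\leq B$ have $t=0$. We may therefore assume that $t\geq1$.

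For each $c_0$, choose one element $g$ of $\mathcal R(c_0)$ in each of the at most four cosets of $2G+nG$ that this set meets. Suppose that $X_{a,b,c}$ fails the integral Hasse principle. By Lemma \ref{criterion}(i) and (ii) the $p_i$ split, and for each of the $2^tt!$ ordered choices of the $\p_i$ the classes $[\p_i]$ lie in the event of Lemma \ref{prob}, with $h=f-g$ for one of the chosen $g$. For any fixed $0\leq\theta\leq1$, the union of these events has density
\[
\ll\frac{(2^{-t}|2\Gamma|)^\theta}{[\Gamma:2\Gamma]} .
\]

We apply \eqref{transfer} to every box that contains a tuple with $|c_0|p_1\cdots p_t\leq B$. All tuples in these boxes satisfy $|c_0|p_1\cdots p_t\leq3B$, and an integer arises from at most $t!$ of them. By \eqref{meanupper}, the number of $|c|\leq B$ giving a failure is
\begin{equation}\label{upperc}
\begin{split}
&\ll\frac{|2\Gamma|^\theta}{[\Gamma:2\Gamma]}\sum_{j\leq3B}2^{-(1+\theta)t(j)}+BL^{-10}\\
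&\ll\frac{|2\Gamma|^\theta}{[\Gamma:2\Gamma]}\,BL^{2^{-1-\theta}-1+\epsilon}+BL^{-10}.
\end{split}
\end{equation}
Using only Lemma \ref{criterion}(i), the same argument bounds the number of all locally soluble surfaces by \eqref{upperc} with $\theta=0$.

Let $n=3^k$ and $a=1$. We take $\theta=1/k$, so that $|2\Gamma|^\theta\leq|G[3]|$. The mean of $|G[3]|$ over $|b|\leq B$ is bounded by \cite{DH}. Together with Lemma \ref{mostgood} this gives
\[
N'_\fail(B)\ll B^2L^{2^{-1-1/k}-1+\epsilon}.
\]
Comparing with \eqref{loc3} proves the second part of the theorem.

Finally let $n=2^k$. Then $|2\Gamma|\leq n^{r(ab)}$ and $[\Gamma:2\Gamma]\asymp2^{\omega(ab)}$, so we have to estimate
\[
S=\sum_{\substack{|a|,|b|\leq B\\ab\text{ good}}}2^{-\omega(ab)}n^{r(ab)} .
\]
Since $r(m)\leq\omega(m)+1$, the terms with $\omega(ab)>t_0$ contribute
\[
\ll2^{-t_0}\sum_{a,b\leq B}n^{\omega(a)+\omega(b)}\ll B^2L^{-10}.
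\]
In the other terms we fix the signs of $a$ and $b$ and their prime factors up to $w$, and cover the remaining primes by boxes. Lemma \ref{rank}(i) and \eqref{meanupper} give
\[
S\ll\Big(\sum_{j\leq3B}n^{s(j)}2^{-t(j)}\Big)^2+B^2L^{-10}\ll B^2L^{-1+2n\epsilon}.
\]
We now sum \eqref{upperc} with $\theta=0$ and with $\theta=1$, and use \eqref{badpairs} for the pairs that are not good. The result is
\[
N_\loc(B)\ll B^3L^{-\frac32+(2n+1)\epsilon},\qquad N_\fail(B)\ll B^3L^{-\frac74+(2n+1)\epsilon}.
\]
As $\epsilon$ is arbitrary, these bounds match the lower bounds and Theorem \ref{dihedral} follows. \qed

\end{document}
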